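\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the Widder--Sokal characterization \\
       of generalized Stieltjes functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal's inequalities for the generalized Stieltjes functions of order
$\lambda>0$ say exactly that $y^{-\lambda}f(x/y)$ is completely monotone in
two variables. From the Taylor series of this function at a single point we
read off the representing measure of $f$. The result is a short proof of the
Widder--Sokal theorem that uses no moment problem, uniqueness theorem or
analytic continuation.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
26A48 (Primary); 44A15, 44A60 (Secondary).

\bigskip\bigskip

Fix $\lambda>0$. A function $f\colon(0,\infty)\to\mathbb{R}$ is called a
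{\em generalized Stieltjes function of order $\lambda$}\/ if there are a
constant $C\ge 0$ and a nonnegative measure $\rho$ such that
\begin{equation}
   f(x) \;=\; C+\int_{[0,\infty)}\frac{d\rho(t)}{(x+t)^\lambda}
   \qquad\text{for all } x>0 .
   \label{eq.def}
\end{equation}
These functions can be recognized from the signs of certain combinations of
their derivatives. The criterion is due to Widder \cite{Widder38} for
$\lambda=1$ and to Sokal \cite{Sokal} in general. We write $D=d/dx$ and
$(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$.

\begin{theorem}
\label{thm}
{\bf \cite[Theorem~2]{Sokal}} \
For $\lambda>0$ and $f\colon(0,\infty)\to\mathbb{R}$, the following two
conditions are equivalent:
\begin{itemize}
\item[(a)] $f$ has a representation \eqref{eq.def}.
\item[(b)] $f$ is $C^\infty$, and for all integers $n,k\ge0$ and all $x>0$,
\begin{equation}
   F^{[\lambda]}_{n,k}(x) \;:=\;
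   (-1)^n\,x^{-(n+\lambda-1)}D^k x^{n+k+\lambda-1}D^n f(x) \;\ge\; 0 .
   \label{eq.F}
\end{equation}
\end{itemize}
\end{theorem}

\noindent
By the Leibniz rule, the quantity in \eqref{eq.F} can also be written as
\[
   F^{[\lambda]}_{n,k}(x) \;=\; (-1)^n\sum_{j=0}^k\binom{k}{j}\,
   \frac{\Gamma(n+k+\lambda)}{\Gamma(n+j+\lambda)}\;x^j f^{(n+j)}(x) .
\]

The substance of the theorem is (b) $\Longrightarrow$ (a). For $\lambda=1$,
Widder reached it through a real inversion theory for the Stieltjes
transform.\footnote{
   Widder also showed that when $\lambda=1$ the inequalities with
   $(n,k)=(0,0)$ and $(k-1,k)$ suffice. That refinement is not part of
   Theorem~\ref{thm}. It is quoted from \cite{Widder38} in \cite{Sokal},
   and we do not reprove it.
}
Sokal's argument is much shorter. It applies Hausdorff's solution of the
moment problem on $[0,1]$ at every $x>0$, and so obtains a family of candidate
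measures $\rho_x$. It then shows that these coincide, using the analytic
continuation of completely monotone functions and the uniqueness part of
Hausdorff's theorem.\footnote{
   One can trim that argument by solving the moment problem at a single point
   and appealing to the identity theorem for analytic functions. The measure
   is then still supplied by Hausdorff's theorem.
}
Koumandos and Pedersen \cite{KP} later analyzed the same inequalities by means
of the Bernstein--Hausdorff--Widder theorem and distributional derivatives of
the resulting measures. Both of these approaches start from another
representation theorem for completely monotone sequences or functions.

The purpose of this note is to construct the measure directly. Apart from
calculus and the basic convergence theorems for integrals, we need only
Helly's selection principle: {\em a sequence of nonnegative measures on $[0,1]$
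with bounded total masses has a weakly convergent subsequence.}\/ (The usual
proof of Hausdorff's theorem needs this too.)

The idea is to introduce a second variable. Put
\begin{equation}
   G(x,y) \;=\; y^{-\lambda}f(x/y) \qquad (x,y>0),
   \label{eq.G}
\end{equation}
so that $G(x,1)=f(x)$ and $G(rx,ry)=r^{-\lambda}G(x,y)$ for $r>0$. The
functions $F^{[\lambda]}_{n,k}$ turn out to be simply the partial derivatives
of $G$:
\begin{equation}
   (-\partial_x)^n(-\partial_y)^k\,G(x,y)
   \;=\; y^{-\lambda-n-k}\,F^{[\lambda]}_{n,k}(x/y) .
   \label{eq.key}
\end{equation}
So (b) says that $G$ is {\em completely monotone}\/ on the quadrant, meaning
that it is $C^\infty$ and the left side of \eqref{eq.key} is always
nonnegative. Integrating the Taylor series of $G$ at $(1,1)$ term by term
along a suitable curve, we shall find that
\begin{equation}
   f(x) \;=\; \lim_{\eps\downarrow0}\;\eps\,\Gamma(\lambda+\eps)
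   \sum_{n,k\ge0}\frac{a_{n,k}}{(nx+k+1)^{\lambda+\eps}}\,,
   \qquad a_{n,k} \;:=\; \frac{F^{[\lambda]}_{n,k}(1)}{n!\,k!}\,.
   \label{eq.limit}
\end{equation}
The series is visibly a generalized Stieltjes function of order
$\lambda+\eps$, and it only remains to let $\eps\downarrow0$.

\bigskip

{\bf Remarks.}
1. Several ingredients are borrowed. The link between homogeneous completely
monotone functions and transforms of Stieltjes type goes back, for
$\lambda=1$, to the work of Henkin and Shananin on the Fantappi\`e transform
\cite{HS}, which rests on the multivariate Bernstein theorem; see the account
in \cite[Section~2]{BCP}. The convergence of the Taylor series is Bernstein's
classical observation on absolutely monotone functions
\cite{Bernstein} \cite[pp.~146--147]{Widder46}, and we include the standard
argument. Substituting exponentials into that series is the device used by
Feller \cite[Section~XIII.4]{Feller} to prove the one-variable Bernstein
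theorem. Passing from a sum of exponentials to a Dirichlet series by a Mellin
integral is classical, and the final change of variables is the one in
\cite{Sokal}. What we add is the reading \eqref{eq.key} of Sokal's
inequalities, together with the formula \eqref{eq.limit}.

2. Sokal \cite[Remark~2]{Sokal} asked for a direct proof that (b) for one
order implies (b) for every larger order. Replacing $\lambda$ by
$\lambda+\delta$ multiplies $G$ by $y^{-\delta}$, so \eqref{eq.key} and the
Leibniz rule give
\[
   F^{[\lambda+\delta]}_{n,k}
   \;=\; \sum_{j=0}^k\binom{k}{j}\,(\delta)_{k-j}\,F^{[\lambda]}_{n,j}\,,
\]
with coefficients that are nonnegative for $\delta\ge0$. The identity
$F^{[\lambda]}_{n,k}=(-D)^nF^{[\lambda]}_{0,k}$, proved in \cite{KP} by
Chu--Vandermonde summation, also follows at once from \eqref{eq.key} at $y=1$.
$\square$

\bigskip\noindent
{\sc Proof of Theorem~\ref{thm}.}
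We first check \eqref{eq.key} for an arbitrary $C^\infty$ function $f$. At a
given point $(x,y)$, each side is a linear combination of
$f(x/y),\ldots,f^{(n+k)}(x/y)$ with coefficients independent of $f$. We may
therefore replace $f$ by a Taylor polynomial, and by linearity take $f(x)=x^m$.
Then $G=x^my^{-m-\lambda}$, and both sides equal
$(-m)_n\,(m+\lambda)_k\,x^{m-n}y^{-m-\lambda-k}$.

\medskip

(a) $\Longrightarrow$ (b):
Here $G(x,y)=Cy^{-\lambda}+\int(x+ty)^{-\lambda}\,d\rho(t)$. The first term is
completely monotone, and
\[
   0 \;\le\; (-\partial_x)^n(-\partial_y)^k\,\frac{1}{(x+ty)^{\lambda}}
   \;=\; \frac{(\lambda)_{n+k}\;t^k}{(x+ty)^{\lambda+n+k}}
   \;\le\; \frac{(\lambda)_{n+k}}{x^ny^k\,(x+ty)^{\lambda}}\,.
\]
The upper bound allows differentiation under the integral sign. So $G$ is
completely monotone, and \eqref{eq.key} gives (b).

\medskip

(b) $\Longrightarrow$ (a):
By \eqref{eq.key}, $G$ is completely monotone. We claim that it is represented
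by its Taylor series at $(1,1)$, in the sense that
\begin{equation}
   G(1-p,1-q) \;=\; \sum_{n,k\ge0}a_{n,k}\,p^nq^k
   \qquad\text{for } 0\le p,q<1 .
   \label{eq.taylor}
\end{equation}
Indeed, choose $T>1$ with $Tp,Tq<1$. The function
$h(\tau)=G(1-\tau p,1-\tau q)$ and all its derivatives are nonnegative, hence
nondecreasing, on $[0,T]$. So its Taylor remainder
\[
   R_N(\tau) \;=\; h(\tau)-\!\sum_{n+k\le N}\!a_{n,k}\,p^nq^k\tau^{n+k}
   \;=\; \frac{\tau^{N+1}}{N!}\int_0^1(1-s)^N\,h^{(N+1)}(s\tau)\,ds
\]
satisfies $0\le R_N(1)\le T^{-N-1}R_N(T)\le T^{-N-1}h(T)\to0$, as claimed.

Now fix $x>0$. For $r>0$, take $p=e^{-rx}$ and $q=e^{-r}$ in
\eqref{eq.taylor} and multiply by $r^\lambda e^{-r}$. By the homogeneity of
$G$, the result is
\begin{equation}
   H(r) \;:=\; e^{-r}\,G\Bigl(\frac{1-e^{-rx}}{r},\,\frac{1-e^{-r}}{r}\Bigr)
   \;=\; r^\lambda\sum_{n,k\ge0}a_{n,k}\,e^{-r(nx+k+1)} .
   \label{eq.H}
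\end{equation}
The first expression shows that $H$ is continuous and tends to $G(x,1)=f(x)$
as $r\downarrow0$. The second shows that $H(r)=O(r^\lambda e^{-r})$ as
$r\to\infty$. Hence, by bounded convergence,
\[
   \eps\int_0^\infty r^{\eps-1}H(r)\,dr
   \;=\; \int_0^1H(v^{1/\eps})\,dv+O(\eps)
   \;\longrightarrow\; f(x)
   \qquad\text{as } \eps\downarrow0 .
\]
The terms of the series in \eqref{eq.H} are nonnegative, so we may integrate
them one at a time, using
$\int_0^\infty r^{s-1}e^{-rb}\,dr=\Gamma(s)\,b^{-s}$ with $s=\lambda+\eps$.
This proves \eqref{eq.limit}.

Finally, define nonnegative measures on $[0,1]$, not depending on $x$, by
\[
   \nu_\eps \;=\; \eps\,\Gamma(\lambda+\eps)\sum_{n,k\ge0}
   \frac{a_{n,k}}{(n+k+1)^{\lambda+\eps}}\;\delta_{n/(n+k+1)}\,,
\]
where $\delta_u$ is the unit mass at $u$. Then \eqref{eq.limit} reads
\[
   f(x) \;=\; \lim_{\eps\downarrow0}\int_{[0,1]}
   \frac{d\nu_\eps(u)}{(1-u+ux)^{\lambda+\eps}}\,.
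\]
The case $x=1$ says that the total mass of $\nu_\eps$ tends to $f(1)$. By
Helly's principle, $\nu_\eps$ converges weakly to a finite measure $\nu\ge0$
along some sequence $\eps\downarrow0$. For each fixed $x$ the integrands
converge uniformly in $u$, because $1-u+ux$ lies between $1$ and $x$.
Therefore
\begin{equation}
   f(x) \;=\; \int_{[0,1]}\frac{d\nu(u)}{(1-u+ux)^{\lambda}}
   \qquad\text{for all } x>0 .
   \label{eq.nu}
\end{equation}
This is \eqref{eq.def}, with $C=\nu(\{0\})$ and with $\rho$ the image of the
measure $u^{-\lambda}\,d\nu(u)$ on $(0,1]$ under $t=(1-u)/u$.
$\square$

\bigskip

{\bf Remark.}
The existence part of Hausdorff's theorem, which is the main input in
\cite{Sokal}, can now be had as a corollary. Let $(c_n)_{n\ge0}$ be a sequence
whose differences $c_{n,k}=\sum_{j}(-1)^j\binom{k}{j}c_{n+j}$ are all
nonnegative. The recurrence $c_{n,k}=c_{n+1,k}+c_{n,k+1}$ gives
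$\sum_{n+k=N}\binom{N}{n}c_{n,k}=c_0$ for every $N$, so the series
\[
   G(x,y) \;=\; \sum_{n,k\ge0}\binom{n+k}{n}\,c_{n,k}\,(1-x)^n(1-y)^k
\]
converges absolutely on $(0,2)^2$. On comparing coefficients, the same
recurrence gives Euler's equation $x\,\partial_xG+y\,\partial_yG=-G$. Thus $G$
extends to the quadrant as a homogeneous function of degree $-1$. It is
completely monotone on $(0,1)^2$ term by term, and hence everywhere by
homogeneity. So \eqref{eq.nu} holds with $\lambda=1$ for $f(x)=G(x,1)$.
Expanding both sides in powers of $1-x$ yields
$c_n=\int_{[0,1]}u^n\,d\nu(u)$.
$\square$

\end{document}
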